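\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Kh}{\operatorname{Kh}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{When do iterated sumsets stabilise?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite set $A\subset\Z^d$, the sumset $NA$ has polynomial size once $N\ge N_{\Kh}(A)$, and a predictable shape once $N\ge N_{\Str}(A)$. Granville, Shakan and Walker suggested that $N_{\Str}\le N_{\Kh}\le V$, where $V$ is the normalised volume of the convex hull. We settle the first inequality: it is false in every dimension. The sharp statement for $d=1$ is $N_{\Str}\le 2N_{\Kh}$, while for $d\ge2$ every pair of values occurs. We also show that, for sets that are not close to degenerate, $N_{\Kh}$ has the order of $V$ divided by the least volume of a lift of $A$ to dimension $d+1$. For almost all sets with $d+1+c$ elements, where $c\ge2$, both suggested inequalities hold and $N_{\Kh}$ has order only $V^{1/c}$. We prove that $N_{\Kh}/V^{1/c}$ has a limiting distribution, and that its tail exponent is $c/(c-1)$.
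\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a finite subset of $\Z^d$ that lies in no hyperplane, and put
\[ NA:=\{a_1+\cdots+a_N: a_i\in A\}. \]
Write $H(A)$ for the convex hull of $A$ and $\Lambda_{A-A}$ for the lattice generated by $A-A$. Throughout,
\[ \ell:=|A|,\qquad c:=\ell-d-1,\qquad V(A):=\frac{d!\vol(H(A))}{[\Z^d:\Lambda_{A-A}]}. \]
For a set of lower dimension we compute $V$ inside its affine span.

Two things happen as $N$ grows. Khovanskii \cite{Kh} proved that $|NA|$ eventually equals a polynomial $P_A(N)$, with leading term $V(A)N^d/d!$. Granville and Shakan \cite{GS} proved that $NA$ eventually equals
\[ R_N(A):=\bigcap_{v}\big(Nv-\mathcal P(v-A)\big), \]
where $v$ runs over the vertices of $H(A)$ and $\mathcal P(X)$ is the semigroup generated by $X$. (This form of their result is the one used in \cite{CG}. The equivalent description in \cite{GSW} removes an exceptional set at each vertex of $NH(A)$.) We always have $NA\subset R_N(A)\subset NH(A)$, and
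\begin{equation}\label{eq:crit}
y\in R_N(A)\iff \text{for each vertex $v$ there is $t\ge0$ with } y+tv\in(N+t)A.
\end{equation}
Let $N_{\Kh}(A)$ and $N_{\Str}(A)$ be the least positive integers from which on $|NA|=P_A(N)$ and $NA=R_N(A)$, respectively. Both thresholds, and $V(A)$, are invariant under Freiman isomorphism (of all orders), so we may take $\Lambda_{A-A}=\Z^d$ whenever it is convenient.

Granville, Shakan and Walker \cite{GSW} gave effective bounds for both thresholds, and raised the possibility that
\begin{equation}\label{eq:spec}
N_{\Str}(A)\le N_{\Kh}(A)\le V(A).
\end{equation}
They left the first inequality open even for $d=1$. Later work has concentrated on worst-case upper bounds. Granville, Smith and Walker \cite{GSmW} showed that $N_{\Kh}(A)\le\ell^2V(A)$, and bounds for the regularity of toric ideals, such as those in \cite{PS2,CH}, control both thresholds. When $c=1$, Curran and Goldmakher \cite{CG} showed that $N_{\Kh}(A)$ is $V(A)-O_d(1)$.

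Here we ask how large the thresholds really are, for a given set and for a typical one, and how they are related to each other.

\subsection*{The order of the thresholds}
Suppose that $c\ge1$. A \emph{lift} of $A$ is a set $B$ of lattice points that some affine map takes bijectively onto $A$. A lift of small volume delays stabilisation.

\begin{Theorem}[Lower bound]\label{thm:lower}
If $B$ is a lift of $A$ of dimension $d+k$, with $k\ge1$, then
\[ N_{\Kh}(A)\ge 2^{-3d-2}\big(V(A)/V(B)\big)^{1/k}. \]
In particular $N_{\Kh}(A)\ge2^{-3d-2}V(A)^{1/c}$.
\end{Theorem}

Unless $A$ is nearly degenerate, there is no other cause of delay. Let $V^+(A)$ be the least value of $V(B)$ over lifts with $\dim B=\dim A+1$, and put
\[ \lambda(A):=\max\Big\{1,\ \max_F\frac{V(A\cap F)}{V^+(A\cap F)}\Big\}, \]
where $F$ runs over those faces of $H(A)$, including $H(A)$ itself, for which $A\cap F$ is affinely dependent. Let $\beta(A)$ be the largest ratio between the absolute values of two non-zero coefficients in a minimal affine dependence among points of $A$. This is the circuit imbalance of linear programming \cite{ENV}. By Cramer's rule it is at most the ratio of the largest to the smallest volume of a non-degenerate simplex with vertices in $A$.

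\begin{Theorem}[Upper bound]\label{thm:upper}
We have $N_{\Kh}(A),\,N_{\Str}(A)\le \ell^5\beta(A)^2\lambda(A)$.
\end{Theorem}

Passing to a face increases none of $\ell$, $\beta$ and $\lambda$, so the two theorems give
\[ 2^{-3d-2}\lambda(A)\le\max_F N_{\Kh}(A\cap F)\le\ell^5\beta(A)^2\lambda(A). \]
The middle term is just $N_{\Kh}(A)$ if $d=1$, or if $A$ is in general position.

\subsection*{The thresholds of a typical set}
Fix $d\ge1$ and $c\ge2$. Up to Freiman isomorphism there are finitely many labelled $d$-dimensional sets $\{a_1,\dots,a_\ell\}$ with $V\le X$. Let $A_X$ be one of these, chosen uniformly at random.

\begin{Theorem}[Limit law]\label{thm:law}
As $X\to\infty$, the pair
\[ V(A_X)^{-1/c}\big(N_{\Kh}(A_X),\,N_{\Str}(A_X)\big) \]
converges in distribution to a pair $(\rho,\sigma)$ of real random variables, with $\rho\ge2^{-3d-2}$. The probability that $A_X$ satisfies \eqref{eq:spec} tends to $1$. For large $x$,
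\[ \Prob(\rho>x)\asymp x^{-c/(c-1)}\quad\text{if } c\ge3,\qquad x^{-2}\ll\Prob(\rho>x)\ll x^{-2}\log x\quad\text{if } c=2, \]
where the implied constants depend only on $d$ and $c$.
\end{Theorem}

So a typical set stabilises as early as Theorem \ref{thm:lower} allows, far below the bound in \eqref{eq:spec}. The variables $\rho$ and $\sigma$ are explicit functions of a random lattice, defined in Section \ref{sec:law}.

\subsection*{Size against structure}
Although the first inequality in \eqref{eq:spec} holds for almost all sets, it is false in general. In one dimension it fails by a factor of exactly two.

\begin{Theorem}[One dimension]\label{thm:one}
If $A\subset\Z$ then $N_{\Str}(A)\le2N_{\Kh}(A)$. For each $m\ge1$ there is a set $A\subset\Z$ with $N_{\Kh}(A)=m$ and $N_{\Str}(A)=m+1$. In particular the constant $2$ cannot be lowered.
\end{Theorem}

In higher dimensions the two thresholds are unrelated.

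\begin{Theorem}[Higher dimensions]\label{thm:two}
For every $d\ge2$ and all positive integers $M$ and $M'$, there is a $d$-dimensional set $A\subset\Z^d$ with $N_{\Str}(A)=M$ and $N_{\Kh}(A)=M'$. Moreover, given any integers $r_1,\dots,r_{M-1}$, there is a set $A\subset\Z^2$ with $N_{\Str}(A)=M$ for which $|NA|-P_A(N)$ equals $r_N$ when $1\le N<M$ and vanishes when $N\ge M$.
\end{Theorem}

We do not prove the second inequality of \eqref{eq:spec} for every set. It would follow from the Eisenbud--Goto conjecture for toric varieties (see \cite{GSmW,CH}), which we leave open.

Several of our tools come from earlier work. The simplicial complexes of Section \ref{sec:prep} are the squarefree divisor complexes of commutative algebra \cite{BH}. The use of circuits in Theorem \ref{thm:upper} follows \cite{Stu,GSmW}, and the use of a covering radius is in the spirit of Kannan's formula for the Frobenius number \cite{Kan}. Theorem \ref{thm:law} is modelled on Marklof's limit law for Frobenius numbers \cite{Mar}, whose tail was found by Str\"ombergsson \cite{Str}. The frames in its proof are the faces of the Scarf complex \cite{BHS}. B\'ar\'any and Scarf \cite{BS} studied the stability of that complex under perturbation, and Peeva and Sturmfels \cite{PS1} showed that it resolves generic lattice ideals. We prove what we need about these complexes.

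Sections \ref{sec:one} and \ref{sec:two} contain the proofs of Theorems \ref{thm:one} and \ref{thm:two}, and can be read on their own. Section \ref{sec:prep} expresses both thresholds in a common language. We use it for Theorems \ref{thm:lower} and \ref{thm:upper} in Section \ref{sec:lifts}, and for Theorem \ref{thm:law} in Section \ref{sec:law}. The results we quote about lattices and polytopes are stated in the appendix. We write $x_+:=\max(x,0)$.

\section{One dimension}\label{sec:one}

We may suppose that $\min A=0$, $\max A=b$ and $\gcd A=1$. For $g\in\Z/b\Z$, let $s_g$ be the least element of $\mathcal P(A)$ congruent to $g$, and let $s'_g$ be the least element of $\mathcal P(b-A)$ congruent to $-g$. Then $e_g:=(s_g+s'_g)/b$ is an integer, and the elements of $R_N(A)$ in the class $g$ are
\begin{equation}\label{eq:class}
s_g+jb\qquad(0\le j\le N-e_g).
\end{equation}
Hence
\begin{equation}\label{eq:count}
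|R_N(A)|=\sum_g(N+1-e_g)_+\qquad\text{and}\qquad P_A(N)=\sum_g(N+1-e_g).
\end{equation}
It follows that size forces structure once $N+1\ge\max_g e_g$; compare \cite[Theorem 3.1]{GG}. The new point is that $\max_g e_g$ is itself controlled by $N_{\Kh}(A)$.

\begin{proof}[Proof of Theorem \ref{thm:one}]
Put $n=N_{\Kh}(A)$, and let $\bar e$ be the mean of the $e_g$. By \eqref{eq:count} we have $0<|nA|=b(n+1-\bar e)$, so $\bar e<n+1$. Since $\mathcal P(A)$ and $\mathcal P(b-A)$ are semigroups, $e_g\le e_h+e_{g-h}$ for all $g$ and $h$. Averaging over $h$ gives $e_g\le2\bar e$, and so $e_g\le2n+1$. For $N\ge2n$ we now get $|R_N(A)|=P_A(N)=|NA|$ from \eqref{eq:count}. Thus $N_{\Str}(A)\le2n$.

For the examples, begin with
\[ A=\{0,4,6,7,10,11,12,14,18\}. \]
Both $A$ and $18-A$ generate the semigroup of non-negative integers outside $E=\{1,2,3,5,9\}$. Therefore $R_N(A)=\{0,\dots,18N\}\setminus(E\cup(18N-E))$, which has $18N-9$ elements when $N\ge2$. Direct addition gives
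\[ 2A=\{0,4,6,7,8\}\cup\{10,\dots,26\}\cup\{28,29,30,32,36\}=R_2(A). \]
If the progression \eqref{eq:class} is non-empty and contained in $NA$ for one value of $N$, then adding $0$ and $b$ shows that the same holds for all larger $N$. Here $e_g\le2$ unless $g=9$, while $e_9=3$ and $s_9=27=7+10+10\in3A$. So $NA=R_N(A)$ for all $N\ge2$. Finally $|A|=18-9$, but $8\in R_1(A)\setminus A$. Hence $N_{\Kh}(A)=1$ and $N_{\Str}(A)=2$.

For $m\ge2$ let $x=6m+1$ and $A'=m\cdot A\cup\{x\}$, where $m\cdot A$ is the dilate of $A$. As $x=6(m-1)+7$, any $m$ copies of $x$ can be traded for $m$ elements of $m\cdot A$. Using this and \eqref{eq:crit}, we obtain disjoint unions
\[ NA'=\bigcup_{j=0}^{m-1}\big(jx+m\cdot((N-j)A)\big),\qquad R_N(A')=\bigcup_{j=0}^{m-1}\big(jx+m\cdot R_{N-j}(A)\big). \]
Here $kA$ and $R_k(A)$ are both $\{0\}$ if $k=0$, and both empty if $k<0$. The two unions differ exactly when $1\le N\le m$, so $N_{\Str}(A')=m+1$. The formula $|kA|=18k-9$ holds for $k\ge1$ and fails for $k=0$, so $N_{\Kh}(A')=m$.
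\end{proof}

\section{Prescribing both thresholds}\label{sec:two}

We build a planar set whose sumsets have two kinds of irregular row. Rows of the first kind appear late, which makes $|NA|$ exceed $P_A(N)$. A single row of the second kind has gaps, which has the opposite effect. Only the gaps affect the structure. In this section, intervals are intervals of integers.

Given $k,m\ge1$, put $T=(k+1)^m+1$, $h=(k+1)T$ and
\[ D=\{T+(k+1)^i:0\le i<m\}. \]
Distinct multisets of at most $k$ elements of $D$ have distinct sums, and these sums are less than $h-1$. Any sum of more than $k$ elements is at least $h$. Put $\alpha_j=\binom{m+j-1}{j}$ for $0\le j\le k$, and $\alpha_j=0$ for $j>k$.

Next let $G\subset\Z$ be finite, with least element $0$ and greatest element $s$. Let $\gamma_j$ be the number of pairs of consecutive elements of $G$ that differ by $j$. Define
\begin{multline*}
A=\{(0,0),(1,0)\}\cup(\{0\}\times D)\cup(G\times\{h-1\})\\
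\cup\{(x,y)\in\Z^2: h\le y\le2h-1,\ 0\le x\le1+sy\}.
\end{multline*}
Its convex hull is the trapezium $0\le y\le 2h-1$, $0\le x\le 1+sy$.

\begin{Lemma}\label{lem:rows}
For every $N\ge1$,
\[ |NA|-P_A(N)=\sum_{j\ge2}(\alpha_{j+1}-\gamma_j)(j-N)_+\quad\text{and}\quad |R_N(A)\setminus NA|=\sum_{j\ge2}\gamma_j(j-N)_+. \]
\end{Lemma}

\begin{proof}
Each $y\in[h,N(2h-1)]$ is a sum of at most $N$ elements of $[h,2h-1]$. The rows of $A$ at these heights, and at height $0$, are full. So the row of $NA$ at height $y$ is the full row $[0,N+sy]$, and the total size of these rows is a polynomial in $N$.

Now let $y<h$. If $y$ is a sum of $j\le k$ elements of $D$ then the row is $[0,N-j]$, which has $N-j+1+(j-1-N)_+$ elements. There are $\alpha_j$ such rows. If $y=h-1$ then the row is $G+[0,N-1]$, which has $N+s-\sum_j\gamma_j(j-N)_+$ elements. The other rows are empty. This proves the first formula.

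For the second, apply \eqref{eq:crit} at the vertices $(0,0)$ and $(1,0)$. It shows that $R_N(A)$ agrees with $NA$ at every height below $h-1$, and that at height $h-1$ these two vertices allow precisely the points of $[0,N+s-1]$. The two upper vertices exclude none of these points, since adding either of them leads to a point in a full row of $(N+1)A$. So $R_N(A)\setminus NA$ consists of the gaps in $G+[0,N-1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Given $r_1,\dots,r_{M-1}$, put $r_N=0$ for $N\ge M$ and $\delta_j=r_{j-1}-2r_j+r_{j+1}$. Then $r_N=\sum_{j=2}^M\delta_j(j-N)_+$ for all $N\ge1$. Take $k=M+1$, and take $m$ so large that $\alpha_{j+1}>\delta_j$ for $2\le j\le M$. Choose $G$ with $\gamma_j=\alpha_{j+1}-\delta_j$ for these $j$, and $\gamma_j=0$ otherwise. Lemma \ref{lem:rows} gives the second assertion, and with it the first when $d=2$ and $M'\le M$.

If $M'>M$, take $k=M'+1$, $m=1$ and $G=\{0,M\}$. Then $N_{\Str}(A)=M$, while $|NA|-P_A(N)$ equals $1$ at $N=M'-1$ and vanishes afterwards.

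For $d>2$, replace $A$ by $A\times\{0,1\}^{d-2}$. This replaces $NA$ and $R_N(A)$ by their products with $[0,N]^{d-2}$, so neither threshold changes.
\end{proof}

\section{Preparatory lemmas}\label{sec:prep}

Write $A=\{a_1,\dots,a_\ell\}$ and $\hat a_i=(a_i,1)\in\Z^{d+1}$. The \emph{degree} $\deg x$ of $x\in\Z^{d+1}$ is its last coordinate. A \emph{representation} of $x$ is a vector $u\in\Z_{\ge0}^\ell$ with $\sum_i u_i\hat a_i=x$. Let $S$ be the set of points that have a representation, so that the part of $S$ of degree $N$ is a copy of $NA$. Two representations of the same point differ by an element of the \emph{relation lattice}
\[ L(A):=\Big\{y\in\Z^\ell:\sum_i y_i\hat a_i=0\Big\}, \]
which has rank $c$.

\begin{Definition}
For $x\in S$, let $\Delta_x$ be the family of sets $I\subset\{1,\dots,\ell\}$ that are contained in the support of some representation of $x$, and put $\chi(x)=\sum_{I\in\Delta_x}(-1)^{|I|}$. We call $x$ \emph{critical} if for every $j$ there is some $I\in\Delta_x$ with $I\cup\{j\}\notin\Delta_x$. We call $x$ \emph{spherical} if $\Delta_x$ consists of all proper subsets of $\{1,\dots,\ell\}$.
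\end{Definition}

Spherical points are critical. If $x$ is not critical, then adding or removing a suitable $j$ pairs off the members of $\Delta_x$, and so $\chi(x)=0$.

\begin{Lemma}\label{lem:size}
The series $K(t)=\sum_{x\in S}\chi(x)t^{\deg x}$ is a polynomial, and
\[ N_{\Kh}(A)=\max(1,\ \deg K-\ell+1). \]
\end{Lemma}

\begin{proof}
We have $I\in\Delta_x$ exactly when $x-\sum_{i\in I}\hat a_i\in S$. Therefore $K(t)=(1-t)^\ell\sum_{N\ge0}|NA|t^N$, which is a polynomial by Khovanskii's theorem. The coefficient of $t^N$ in $t^j/(1-t)^\ell$ agrees with the polynomial $(N-j+1)\cdots(N-j+\ell-1)/(\ell-1)!$ for $N>j-\ell$, but not for $N=j-\ell$. So the last integer $N$ at which the coefficient of $t^N$ in $K(t)/(1-t)^\ell$ differs from $P_A(N)$ is $\deg K-\ell$.
\end{proof}

\begin{Lemma}\label{lem:structure}
If there is no spherical point then $N_{\Str}(A)=1$. Otherwise $N_{\Str}(A)$ is the largest value of $\deg x-\ell+1$ over spherical $x$.
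\end{Lemma}

\begin{proof}
Let $\tilde S$ be the set of $y\in\Z^{d+1}$ such that, for each vertex $a_i$, we have $y+t\hat a_i\in S$ for some $t\ge0$. By \eqref{eq:crit}, its part of degree $N$ is a copy of $R_N(A)$. So $\tilde S\setminus S$ is finite, and its elements have positive degree. Clearly $\tilde S+S\subset\tilde S$.

A point $y+\sum_i\hat a_i$ is spherical if and only if $y\notin S$ and $y+\hat a_i\in S$ for all $i$. Every such $y$ lies in $\tilde S\setminus S$. Conversely, every element of $\tilde S\setminus S$ of maximal degree has this property.
\end{proof}

\section{Lifts and the order of the thresholds}\label{sec:lifts}

The lower bound is a comparison of growth rates.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $n=N_{\Kh}(A)$. Taking the $d$th difference of $P_A$ with step $n$ gives
\[ V(A)n^d=\sum_{j=0}^d(-1)^{d-j}\binom dj|(j+1)nA|\le2^d|(d+1)nA|\le2^d|(d+1)nB|. \]
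By Lemma \ref{lem:stanley}, with $m=d+k$,
\[ |(d+1)nB|\le V(B)\binom{(d+1)n+m}{m}\le V(B)\,n^m\binom{d+1+m}{m}\le2^{2d+k+1}V(B)\,n^{d+k}. \]
Thus $V(A)\le2^{3d+1}(2n)^kV(B)$, which gives the first claim. For the second, let $B$ be the standard basis of $\Z^\ell$, so that $k=c$ and $V(B)=1$.
\end{proof}

For the upper bound we first show that, if there is no small lift, then real relations can be rounded to integer ones.

\begin{Lemma}[Rounding relations]\label{lem:round}
If $c\ge1$, then every point of the real span of $L(A)$ lies within Euclidean distance $c(d+1)V(A)/V^+(A)$ of $L(A)$.
\end{Lemma}

\begin{proof}
Take $\Lambda_{A-A}=\Z^d$. Let $w$ be a shortest non-zero vector in the dual lattice of $L(A)$. Since $L(A)$ is a direct summand of $\Z^\ell$, the vector $w$ is the orthogonal projection onto $\spn L(A)$ of some $\omega\in\Z^\ell$. Then $\omega-w$ is orthogonal to $L(A)$, so $\omega_i-w_i=\phi(a_i)$ for some affine function $\phi$.

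The set $B=\{(a_i,\omega_i)\}\subset\Z^{d+1}$ is a lift of $A$, and it has dimension $d+1$ because $w\ne0$. Its convex hull lies within vertical distance $\|w\|_2$ of the graph of $\phi$ over $H(A)$. Hence
\[ V^+(A)\le(d+1)!\vol(H(B))\le2(d+1)\|w\|_2V(A). \]
Now apply Lemma \ref{lem:transference}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Write $\beta=\beta(A)$ and $\mu=\ell^2\lambda(A)/2$. For each face $F$ with $A\cap F$ affinely dependent, the distance in Lemma \ref{lem:round} for the set $A\cap F$ is at most $\ell^2\lambda(A)/4\le\mu-1$. By Lemmas \ref{lem:size} and \ref{lem:structure}, it is enough to show that no $x\in S$ with $\deg x\ge2\ell^3\beta^2\mu$ is critical.

Choose a representation $v$ of such an $x$, and an index $j$ with $v_j\ge2\ell^2\beta^2\mu$. Let $u$ be any representation of $x$ with $u_j=0$. We shall find a representation whose support contains both $j$ and the support of $u$. This will show that $x$ is not critical.

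Apply Lemma \ref{lem:circuits} to $v-u$. We get a circuit $y$ of $\spn L(A)$, conforming to $v-u$, with $y_j\ge2\ell\beta^2\mu$. Let $Z$ be its support. Since $u+y\ge0$, the vector $t=u+y/2$ is non-negative, and
\[ t_i\ge|y_i|/2\ge\ell\beta\mu\qquad(i\in Z). \]

Let $F$ be the smallest face of $H(A)$ containing $\{a_i:i\in Z\}$, and let $J=\{i:a_i\in F\}$. The barycentre of $\{a_i:i\in Z\}$ lies in the relative interior of $F$. So for each $k\in J\setminus Z$ it is a convex combination of $A\cap F$ in which $a_k$ has positive weight. Subtracting the two expressions for the barycentre, and using Lemma \ref{lem:circuits}, we find a circuit $y^{(k)}$ which is supported on $J$, is non-negative outside $Z$, and has $k$th coordinate $1$. Its coordinates have absolute value at most $\beta$. Therefore
\[ t':=t+\mu\sum_{k\in J\setminus Z}y^{(k)} \]
satisfies $t'_i\ge\mu$ for every $i\in J$.

The vector $t'-u$ is a real relation supported on $J$. By Lemma \ref{lem:round} for $A\cap F$, there is some $z\in L(A)$ supported on $J$ with $\|t'-u-z\|_\infty\le\mu-1$. Then $u+z$ is at least $1$ on $J$, and equals $u$ elsewhere. As $j\in J$, this is the required representation.
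\end{proof}

\section{Typical sets: proof of Theorem \ref{thm:law}}\label{sec:law}

In this section $d\ge1$ and $c\ge2$ are fixed, and implied constants may depend on them. There are three phases. We identify the limiting distribution of the relation lattice, show that the normalised thresholds depend continuously on it almost everywhere, and then estimate the tail.

\subsection*{Phase 1: Random lattices}
Let $\mathbb H=\{y\in\R^\ell:\sum_i y_i=0\}$. We identify $\mathbb H$ with $\R^{\ell-1}$ by dropping the last coordinate, and use the resulting Euclidean structure. Let $\mathcal X$ be the space of lattices of rank $c$ in $\mathbb H$, taken up to scaling. It carries the probability measure $\nu_0$ described in Lemma \ref{lem:equi}.

A labelled set $A$ is determined up to Freiman isomorphism by $L(A)$. The lattices that arise are the primitive sublattices $L$ of $\mathbb H\cap\Z^\ell$ of rank $c$ that contain no difference of two standard basis vectors of $\Z^\ell$. To recover $A$ from $L$, put $W=\spn L$, and project $0$ and the standard basis of $\R^{\ell-1}$ orthogonally onto $W^\perp$. These points generate a lattice of covolume $1/\covol(L)$. Hence
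\begin{equation}\label{eq:vol}
V(A)=f(W)\covol(L),
\end{equation}
where $f(W)$ is $d!$ times the volume of their convex hull. The function $f$ is continuous and positive on the Grassmannian, so $f\asymp1$. We use \eqref{eq:vol} to define $V(L)$ for every lattice $L$ of rank $c$ in $\mathbb H$.

\begin{Lemma}\label{lem:nu}
The class of $L(A_X)$ in $\mathcal X$ converges in distribution to the probability measure $\nu$ proportional to $f^{1-\ell}\nu_0$.
\end{Lemma}

\begin{proof}
Fix $R>\max(1/f)$, and place mass $X^{1-\ell}$ at $([L],\covol(L)/X)$ for each primitive $L$. By Lemma \ref{lem:equi}, these measures converge weakly on $\mathcal X\times[0,R]$ to a multiple of $\nu_0\times d(s^{\ell-1})$. Restrict to the region $sf\le1$, whose boundary is null, and project to $\mathcal X$. The lattices containing a difference of two standard basis vectors lie in a closed null set, so discarding them does not affect the limit.
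\end{proof}

\subsection*{Phase 2: Frames}

\begin{Definition}
Let $L\subset\mathbb H$ be a lattice of rank $c$. A \emph{frame} of $L$ is a tuple $p=(p^{(1)},\dots,p^{(\ell)})$ of vectors of $L$, with $p^{(\ell)}=0$, such that every $p^{(i)}$ lies in the polytope
\[ Q(p):=\{y\in\spn L: y_i\ge p^{(i)}_i\text{ for all }i\}, \]
and no vector of $L$ satisfies all of these inequalities strictly. Its \emph{size} is $|p|:=-\sum_i p_i^{(i)}$.
\end{Definition}

Write $L=g\Z^c$, where $g$ is an $\ell\times c$ matrix with rows $g_1,\dots,g_\ell$ summing to zero. Call $g$ and $L$ \emph{generic} if the entries of $g_1,\dots,g_{\ell-1}$ are not a zero of any non-zero homogeneous polynomial with rational coefficients. Almost every lattice is generic. If $g$ is generic then any $c$ of its rows are linearly independent, and no non-zero vector of $L$ has a zero coordinate. We record a frame by the tuple $z=(z_1,\dots,z_\ell)$ of vectors in $\Z^c$ with $p^{(i)}=gz_i$.

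\begin{Lemma}[Stability of frames]\label{lem:stable}
Suppose that $g^{(m)}\to g$, where $g$ is generic. Then $g$ has finitely many frames, and for large $m$ the frames of $g^{(m)}$ and of $g$ are recorded by the same tuples. Moreover, for large $m$ and each frame $p$ of $g^{(m)}$, distinct lattice points of $Q(p)$ differ in every coordinate.
\end{Lemma}

\begin{proof}
We first show that the tuples are uniformly bounded for large $m$. Otherwise, after passing to a subsequence, there are frames $z^{(m)}$ of $g^{(m)}$ with $r_m=\max_i\|z_i^{(m)}\|\to\infty$ and $z_i^{(m)}/r_m\to q_i$. The polyhedron
\[ Q=\{q\in\R^c:g_iq\ge g_iq_i\text{ for all }i\} \]
contains every $q_i$, so it contains both $q_\ell=0$ and a unit vector. Let $J$ index the inequalities that are equalities throughout $Q$. The rows $g_j$ with $j\in J$ vanish on that unit vector. So there are fewer than $c$ of them, and they are independent. Start at a point of $Q$ where the other inequalities are strict, and move a little in a direction on which these rows are all positive. We reach a point $q$ at which every inequality is strict. For large $m$, an integer point nearest to $r_mq$ then satisfies all the inequalities for $z^{(m)}$ strictly, which is a contradiction.

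The same argument, for the constant sequence, bounds the frames of $g$. For bounded tuples the polytopes $Q(p)$ are uniformly bounded, since the coordinates of their points are bounded below and sum to zero. So all the remaining assertions depend only on the signs of $g_i^{(m)}w$, for $w$ in a fixed finite subset of $\Z^c\setminus\{0\}$. As $g_iw\ne0$, these signs are eventually those of $g_iw$.
\end{proof}

For generic $L$ we now define
\[ \rho(L):=V(L)^{-1/c}\max_p|p|, \]
where $p$ runs over all frames. We define $\sigma(L)$ in the same way using only frames with $\ell$ distinct entries, and put $\sigma(L)=0$ if there are none. Both are invariant under scaling. By Lemma \ref{lem:stable}, both are continuous on the set of generic points of $\mathcal X$.

\begin{Proposition}\label{prop:cont}
Suppose that $[L(A_m)]\to[L]$ in $\mathcal X$, where $L$ is generic. Then $V(A_m)\to\infty$,
\[ \frac{N_{\Kh}(A_m)}{V(A_m)^{1/c}}\to\rho(L),\qquad\frac{N_{\Str}(A_m)}{V(A_m)^{1/c}}\to\sigma(L), \]
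and $A_m$ satisfies \eqref{eq:spec} for all large $m$.
\end{Proposition}

\begin{proof}
Only finitely many integer lattices have covolume below a given bound, and none of them is generic. So $V(A_m)\to\infty$. Choose bases of the $L(A_m)$ which, after scaling, converge to a basis $g$ of $L$. We take $m$ large, and use the notation of Section \ref{sec:prep} for $A_m$.

A frame $p$ of $L(A_m)$ gives a non-negative integer vector $u$, with $u_i=-p_i^{(i)}$. This represents a point $x(p)\in S$ of degree $|p|$, and the representations of $x(p)$ are the vectors $u+y$ with $y\in Q(p)\cap L(A_m)$.

Every critical point $x$ arises in this way. Indeed, no representation of $x$ has full support, and for each $i$ there is a representation $u^{(i)}$ whose $i$th coordinate is zero. So the vectors $p^{(i)}=u^{(i)}-u^{(\ell)}$ form a frame with $x(p)=x$.

Conversely, let $x=x(p)$. Each representation of $x$ has a zero coordinate, and by Lemma \ref{lem:stable} each coordinate vanishes in exactly one representation. In particular $x$ determines $p$. The zero sets of the representations partition $\{1,\dots,\ell\}$ into $k$ blocks, where $k$ is the number of distinct entries of $p$. A set lies outside $\Delta_x$ precisely when it meets every block. Therefore $\chi(x)=-(-1)^k\ne0$, and $x$ is spherical if and only if $k=\ell$.

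It remains to rule out cancellation in the leading term of $K(t)$. The frame of $L$ recorded by $z$ has size $-\sum_{i<\ell}g_iz_i$. By genericity, distinct frames of $L$ have distinct sizes. So for large $m$ the lattice $L(A_m)$ has a unique largest frame, and $\deg K$ is its size. Lemmas \ref{lem:size}, \ref{lem:structure} and \ref{lem:stable} now give both limits, and show that $N_{\Str}(A_m)\le N_{\Kh}(A_m)$. Since $c\ge2$, the first limit gives $N_{\Kh}(A_m)\le V(A_m)$ for large $m$.
\end{proof}

Consider the map that sends $[L(A)]$ to the two normalised thresholds of $A$ together with the indicator of \eqref{eq:spec}, and sends a generic point to $(\rho,\sigma,1)$. We have shown that it is continuous at every generic point. By Lemma \ref{lem:nu} and the continuous mapping theorem, we obtain the convergence claimed in Theorem \ref{thm:law}, with $L$ distributed according to $\nu$. We also find that \eqref{eq:spec} holds with probability tending to $1$. The bound $\rho\ge2^{-3d-2}$ holds almost surely by Theorem \ref{thm:lower}.

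\subsection*{Phase 3: The tail}
Since $f\asymp1$, we may replace $\nu$ by $\nu_0$, scale $L$ to have covolume $1$, and replace $\rho$ by the largest size $\rho_0$ of a frame. Then $W=\spn L$ is distributed as the column space of an $(\ell-1)\times c$ matrix $Y$ with independent standard Gaussian entries. Given $W$, the lattice $L$ is Haar-random in $W$.

Let $\xi_1,\dots,\xi_\ell$ be the coordinate functions on $W$. Let $\varepsilon=\varepsilon(W)$ be the least absolute value of the determinant of $c$ of them, computed in an orthonormal basis of $W$. Then $\varepsilon\ll1$, and
\begin{equation}\label{eq:eps}
\Prob(\varepsilon\le t)\ll t.
\end{equation}
To see this, note that each of these determinants, multiplied by $\det(Y^TY)^{1/2}$, is up to sign a constant times the determinant of a Gaussian $c\times c$ matrix. The absolute value of the latter is a product of independent chi variables with $1,\dots,c$ degrees of freedom, and so is at most $t$ with probability $O(t)$. As $\det(Y^TY)$ is independent of $W$, and is at most $1$ with positive probability, \eqref{eq:eps} follows.

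There are $O(1)$ lines in $W$ on which $c-1$ of the $\xi_i$ vanish. We call them \emph{edge lines}.

\begin{Lemma}\label{lem:ellipsoid}
Let $L$ be generic, and let $p$ be a frame of size $N>0$. Then $Q(p)$ contains an ellipsoid with a semi-axis of length $\gg N$ parallel to an edge line, whose other $c-1$ semi-axes have a common length $\gg\varepsilon N$.
\end{Lemma}

\begin{proof}
The functions $u_i(y)=y_i-p_i^{(i)}$ are non-negative on $Q=Q(p)$ and sum to $N$. So $u_i(0)\ge N/\ell$ for some $i$, whereas $u_i(p^{(i)})=0$. Hence $Q$ has diameter $\gg N$. It has $O(1)$ edges, so one of them has length $\gg N$, and this edge is parallel to an edge line.

Let $\delta=\max_{y\in W}\min_iu_i(y)$. By linear programming duality, there is a set $E$ of at most $c+1$ indices, and there are weights $h_i>0$, such that
\[ \sum_{i\in E}h_i\xi_i=0\qquad\text{and}\qquad\sum_{i\in E}h_iu_i=\delta\sum_{i\in E}h_i\quad\text{on }W. \]
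Any $c$ of the $\xi_i$ are independent. So $|E|=c+1$, and we may take $h_i=|\det(\xi_j:j\in E\setminus\{i\})|\ge\varepsilon$. Let $h_k$ be the largest weight. On $Q$ we have $0\le u_i\le(c+1)\delta h_k/\varepsilon$ for $i\in E$. Cramer's rule for the basis $(\xi_j:j\in E\setminus\{k\})$, whose determinant is $\pm h_k$, shows that $Q$ has diameter $\ll\delta/\varepsilon$.

Thus $\delta\gg\varepsilon N$, and $Q$ contains a ball of radius $\gg\varepsilon N$. The set of midpoints between this ball and the long edge contains an ellipsoid of the required kind.
\end{proof}

\begin{proof}[Proof of the upper bound for the tail]
Suppose that $\rho_0>x$. By Lemma \ref{lem:ellipsoid}, one of $O(1)$ centred ellipsoids has a translate with no point of $L$ in its interior. These ellipsoids depend only on $W$ and $x$, and each has volume $\gg x^c\varepsilon^{c-1}$. Apply Lemma \ref{lem:transference} in the norm whose unit ball is the ellipsoid in question. The dual lattice of $L$ then has a non-zero point in $c/2$ times the polar ellipsoid, a set of volume $\ll x^{-c}\varepsilon^{1-c}$. So Lemma \ref{lem:siegel} gives
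\[ \Prob(\rho_0>x\mid W)\ll\min(1,\,x^{-c}\varepsilon^{1-c}). \]
Put $t_0=x^{-c/(c-1)}$. Splitting the range of $\varepsilon$ dyadically and using \eqref{eq:eps}, we obtain
\[ \Prob(\rho_0>x)\ll t_0\sum_{0\le j\ll\log x}2^{-j(c-2)}. \]
This is $O(t_0)$ if $c\ge3$, and $O(t_0\log x)$ if $c=2$.
\end{proof}

\begin{proof}[Proof of the lower bound for the tail]
Let $e_1,\dots,e_c$ be the standard basis of $\R^c$. Restrict $Y$ to a small fixed neighbourhood of the matrix with rows
\[ e_1,\ \dots,\ e_{c-1},\ -(e_1+\dots+e_{c-1}),\ e_c,\ 0,\ \dots,\ 0, \]
which is possible because $\ell-1\ge c+1$. Then $y_1,\dots,y_{c-1},y_{c+1}$ are coordinates on $W$ with Jacobian $\asymp1$. On $W$ we have
\[ \theta_1y_1+\dots+\theta_{c-1}y_{c-1}+y_c=sy_{c+1}, \]
where $\theta_i\in[1/2,2]$ and $s$ depend on $Y$. For small $t$, the probability that $Y$ lies in this neighbourhood and $|s|\le t$ is $\gg t$. In that event the set
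\[ \{y\in W: y_1,\dots,y_c>0,\ |y_{c+1}|\le x\} \]
has volume $\ll x(tx)^{c-1}$. Take $t$ to be a small constant multiple of $x^{-c/(c-1)}$, so that this volume is at most $1/2$. By Lemma \ref{lem:siegel}, the set then misses $L$ with conditional probability at least $1/2$. We claim that $\rho_0>x$ whenever it does so and $L$ is generic.

The cone $\{y\in W: y_1,\dots,y_c>0\}$ is open and non-empty, so it contains points of $L$. Choose one, say $y$, for which $\sum_i(-y_i)_+$ is least. No $y'\in L$ satisfies $y_i'>\min(0,y_i)$ for all $i$, since such a $y'$ would lie in the cone and give a smaller sum. Put $p^{(i)}=0$ if $y_i>0$, and $p^{(i)}=y$ otherwise. After a translation making $p^{(\ell)}=0$, this is a frame. Its size is $\sum_i(-y_i)_+=\sum_i(y_i)_+\ge|y_{c+1}|>x$.

Hence $\Prob(\rho_0>x)\gg x^{-c/(c-1)}$, and the proof of Theorem \ref{thm:law} is complete.
\end{proof}

\appendix
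\section{Lattices and polytopes}

A \emph{circuit} of a subspace $U\subset\R^\ell$ is a non-zero vector of $U$ with minimal support. We say that $y$ \emph{conforms} to $z$ if each non-zero $y_i$ has the same sign as $z_i$ and satisfies $|y_i|\le|z_i|$.

\begin{Lemma}[{See \cite[Chapter 4]{Stu} or \cite{ENV}}]\label{lem:circuits}
Every $z\in U$ is a sum of at most $\ell$ circuits of $U$, each conforming to $z$.
\end{Lemma}

\begin{Lemma}\label{lem:stanley}
If $B$ is an $m$-dimensional finite set of lattice points, then $|NB|\le V(B)\binom{N+m}{m}$ for all $N\ge1$.
\end{Lemma}

\begin{proof}
We may take $B\subset\Z^m$ and $\Lambda_{B-B}=\Z^m$. By Stanley's theorem \cite{Sta}, the number of lattice points in $NH(B)$ is $\sum_{i=0}^mh_i\binom{N+m-i}{m}$, where the $h_i$ are non-negative and sum to $V(B)$.
\end{proof}

\begin{Lemma}[Banaszczyk \cite{Ban}]\label{lem:transference}
Let $L$ be a lattice of rank $c$ in a Euclidean space, and let $w$ be a shortest non-zero vector of its dual. Then every point of $\spn L$ lies within distance $c/(2\|w\|_2)$ of $L$.
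\end{Lemma}

The next statement is a consequence of Siegel's mean value theorem \cite{Sie}, together with the invariance of Haar measure under duality.

\begin{Lemma}\label{lem:siegel}
Let $c\ge2$, let $L$ be a Haar-random lattice of covolume $1$ in $\R^c$, and let $\Omega\subset\R^c$ be a Borel set. The probability that $\Omega$ contains a non-zero point of $L$ is at most $\vol(\Omega)$. The same holds for the dual of $L$.
\end{Lemma}

The last statement is the qualitative form of the counting theorem of Horesh and Karasik \cite{HK}, which refines earlier work of Schmidt \cite{Sch}.

\begin{Lemma}\label{lem:equi}
Let $1\le c<n$. On the space of lattices of rank $c$ in $\R^n$, up to scaling, let $\nu_0$ be the law of a Haar-random lattice in a uniformly random $c$-dimensional subspace. There is a constant $C_{c,n}>0$ such that, for every bounded continuous function $\varphi$ on this space,
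\[ X^{-n}\sum_{\covol(L)\le X}\varphi([L])\longrightarrow C_{c,n}\int\varphi\,d\nu_0\qquad(X\to\infty), \]
where $L$ runs over the primitive sublattices of $\Z^n$ of rank $c$.
\end{Lemma}

\end{document}
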